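\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
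\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}

\title{The degree of the $d$-fold tropical Abel--Prym map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tGa\to\Ga$ be a harmonic double cover of metric graphs, free or dilated, whose Prym variety has dimension $h$, and let $1\le d\le h-1$. We show that the $d$-fold Abel--Prym map is harmonic of degree $2^d$ along its fibres exactly when the cover is hyperelliptic after contracting the edges that the Abel--Prym map collapses. This is already forced if the degree exceeds $2^{d-1}$ over every general point of the image, and that threshold is sharp. For every cover, the image is pure-dimensional and balanced, and the degree is at most $2^d$, as conjectured by Len and Zakharov. We also determine the degree of the algebraic $d$-fold Abel--Prym map in characteristic zero, and deduce that the conjectured equality of the two degrees fails throughout its range.
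\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A double cover $\pi\colon\tGa\to\Ga$ of metric graphs with involution $\iota$ has a Prym variety $P$, of dimension $h=g(\tGa)-g(\Ga)$, and a sequence of Abel--Prym maps
\[
\Psi^d\colon\Sym^d(\tGa)\longrightarrow P.
\]
If $\pi$ is free and $\Ga$ has genus $g$, then $h=g-1$ and $\Psi^d(D)=[D-\iota D]$ up to translation. We write $\Psi=\Psi^1$.

For free covers, the two extreme values of $d$ have been studied. Len and Zakharov \cite{LZ} proved that $\Psi^{g-1}$ is always harmonic of degree $2^{g-1}$. Capobianco and Len \cite{CL} proved that, if $\tGa$ is $2$-edge-connected, then $\Psi$ is harmonic of degree $2$ precisely when $\tGa$ is hyperelliptic. They proposed extending this to dilated covers and to $1<d<g-1$. In that range they expected the image of $\Psi^d$ to be balanced, and the map to be harmonic of degree $2^d$ in the hyperelliptic case. Our main result is a characterisation of hyperellipticity that holds for all double covers and all $d<h$.

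The fibre of $\Psi^d$ over a general point $y$ of its image is finite. Its cardinality, counted with the usual lattice multiplicities, is the \emph{degree over $y$}, and may depend on $y$. Let $\tGa_0$ be obtained from $\tGa$ by contracting the edges on which $\Psi$ is constant. This changes neither $P$ nor the degrees. We call $\pi$ \emph{essentially hyperelliptic} if $\tGa_0$ has a hyperelliptic involution that fixes every fixed point of $\iota$. For a free cover this simply means that $\tGa_0$ is hyperelliptic, which holds whenever $\tGa$ is (Remark~\ref{rem:free}).

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{A}
Let $\pi\colon\tGa\to\Ga$ be a harmonic double cover, free or dilated, and fix $1\le d\le h-1$. The following are equivalent.
\begin{enumerate}
\item $\pi$ is essentially hyperelliptic.
\item $\Psi^d$ is harmonic of degree $2^d$ along its fibres.
\item $\Psi^d$ has degree greater than $2^{d-1}$ over every general point of its image.
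\end{enumerate}
\end{maintheorem}

Bridges are allowed, and condition (3) assumes neither harmonicity nor constant degree. The threshold is sharp for all $h$ and $d$: there are free covers that are not essentially hyperelliptic and have degree at least $2^{d-1}$ everywhere (Example~\ref{ex:sharp}).

Harmonicity \emph{along the fibres} means that each connected component of a fibre has a well-defined local degree (Definition~\ref{def:harmonic}). If $d=1$ and $\Psi$ is finite, this is the usual notion, and for free covers (1)$\Leftrightarrow$(2) is then the theorem of \cite{CL}. For larger $d$ one cannot ask for a local degree at every \emph{point}: that fails already for $d=2$ and a hyperelliptic chain of loops (Example~\ref{ex:pointwise}).

Len and Zakharov conjectured that, for $d\le g-2$, the degree of $\Psi^d$ equals the degree of the algebraic Abel--Prym map of an \'etale cover tropicalising to $\pi$, and in particular is at most $2^d$ \cite[Conjecture~1.1]{LZ}. The proof of Theorem~\ref{A} starts by establishing this bound.

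\begin{maintheorem}[Theorem~\ref{thm:basic}]\label{B}
For every harmonic double cover and every $1\le d\le h$, the degree of $\Psi^d$ over any general point is at most $2^d$. The image of $\Psi^d$, weighted by these degrees, is a balanced polyhedral complex of pure dimension $d$.
\end{maintheorem}

For the Abel--Jacobi map, purity of the image and generic injectivity are due to Gross, Shokrieh and T\'othm\'er\'esz \cite{GST}. To prove the bound, we decorate the divisors in a fibre with orientations, as in the theory of break divisors \cite{ABKS}, and show that a decorated divisor is determined by a homology class modulo $2$. For Theorem~\ref{A}, we carry condition (3) up to $d=h-1$, where the image is a hypersurface and an integrality argument forces the degree to be $2^{h-1}$. A double count in a fibre of $\Psi^h$ then takes us down to $d=1$.

To settle the rest of the conjecture we need the algebraic degree. Casalaina-Martin \cite[Appendix]{LZ} showed that it is a power of $2$ not exceeding $2^d$, and computed it in a number of cases, including the hyperelliptic one. We compute it in all cases. Call an \'etale double cover $\tC\to C$ \emph{bielliptic} if it is pulled back from an \'etale double cover of a genus one curve $E$ by a map $C\to E$ of degree $2$.

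\begin{maintheorem}[Theorem~\ref{thm:algebraic} and Corollary~\ref{cor:conjecture}]\label{C}
Let $\tC\to C$ be a connected \'etale double cover of a smooth curve of genus $g$ in characteristic zero, and let $1\le d\le g-2$. The $d$-fold Abel--Prym map has degree $2^d$ onto its image if $\tC$ is hyperelliptic. Otherwise, its degree is $2^{d-1}$ if the cover is bielliptic and $1$ if it is not.

For every $g\ge3$, there is a free double cover of a metric graph of genus $g$ whose tropical degree differs, for each such $d$, from the algebraic degree of every lift in residue characteristic zero.
\end{maintheorem}

\subsection*{Open problems and future directions}
The tropical degree can take values that have no algebraic counterpart, such as $3$ (Example~\ref{ex:three}). We do not know which integers between $1$ and $2^d$ occur. We also do not know whether a map $\Psi^d$ that is harmonic along its fibres must have one of the three degrees in Theorem~\ref{C}.

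\section{Preliminaries}

\subsection{Double covers}
A \emph{harmonic double cover} $\pi\colon\tGa\to\Ga$ is the quotient of a compact connected metric graph by a nontrivial isometric involution $\iota$. Points and edges fixed by $\iota$, and their images, are \emph{dilated}. The others are \emph{free}, and the cover is free if all points are. Vertex weights play no role. We use compatible loopless models in which $\iota$ flips no edge, and subdivide them when needed. The length of an edge $e$ is $\ell(e)$, and its coefficient in a $1$-chain $c$ is $c(e)$.

A connected subgraph of $\Ga$ is \emph{odd} if its preimage is connected. Otherwise it is \emph{even}, and its preimage consists of two copies exchanged by $\iota$. For a set $F$ of edges, $\Ga\setminus F$ is obtained by deleting their interiors.

A leafless metric graph of genus at least $2$ is \emph{hyperelliptic} if it has an isometric involution $j$ whose quotient is a tree, or equivalently, which acts on $H_1$ by $-1$. In particular, $j$ maps every simple cycle to itself. On a bridgeless graph $j$ is unique, so it commutes with all isometries \cite{BN,Chan}.

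\subsection{The Prym variety and the Abel--Prym map}
Let $V\subseteq H_1(\tGa,\R)$ be the space of antisymmetric cycles, which has dimension $h$. Put
\[
\La=(1-\iota)H_1(\tGa,\ZZ),\qquad \ip{\la}{\la'}=\frac12\sum_{e\in E(\tGa)}\ell(e)\la(e)\la'(e),
\]
and let $N\subset V$ be the lattice dual to $\La$. The \emph{Prym variety} is the principally polarised torus $P=V/\La$, with lattice of integral tangent vectors $N$. For free covers this is the Prym variety of \cite{LZ,CL}. In general it is the continuous Prym variety of R\"ohrle and Zakharov \cite[Section~4]{RZ}; see also \cite{Cap}.

For an oriented edge $e$ of $\tGa$, define $u_e\in N$ by $\ip{u_e}{\la}=\la(e)$. Then $u_{\iota e}=-u_e$, and the vectors of the edges leaving any vertex sum to zero. We call the latter the \emph{vertex relation}. Writing $u\otimes u$ for the operator $\ip{u}{\cdot\,}u$, the definition of the inner product reads
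\begin{equation}\label{eq:class}
\sum_{e\in E(\tGa)}\ell(e)\,u_e\otimes u_e=2\Id.
\end{equation}
This is a form of the formula for the class of the Abel--Prym curve \cite[Theorem~4.25]{RZ}.

Fix a base point. The \emph{Abel--Prym map} is $\Psi(p)=\sum_e\ell(e)c(e)u_e \bmod\La$, where $c$ is a path from the base point to $p$. The sum is the orthogonal projection of $(1-\iota)c$ to $V$, and $\Psi$ has velocity $u_e$ along $e$. We set
\[
\Psi^d(p_1+\dots+p_d)=\Psi(p_1)+\dots+\Psi(p_d),\qquad X_d=\Psi^d(\Sym^d\tGa).
\]
For a piecewise linear function $f$, let $df$ be the $1$-chain of its slopes. The coefficient of a point in $\partial(df)$ is the sum of the incoming slopes there.

\begin{lemma}\label{lem:equivalence}
If $\Psi^d(D)=\Psi^d(E)$, then there are an integral $1$-chain $c$ and a piecewise linear function $f$ with $\partial c=D-E$, $(1-\iota)c=df$ and $f\circ\iota=-f$.
\end{lemma}
\begin{proof}
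Choose $c$ with $\partial c=D-E$. The projection of $(1-\iota)c$ to $V$ lies in $\La$, so it vanishes after subtracting an integral cycle from $c$. Being antisymmetric, $(1-\iota)c$ is also orthogonal to the symmetric cycles. It is thus orthogonal to all cycles, and equals $df$ for some $f$. The function $f+f\circ\iota$ is constant, and we normalise it to be zero.
\end{proof}

Following \cite{CL}, the union of the edges with $u_e=0$ is the \emph{collapsible locus}. It contains all bridges and all dilated edges. Contracting these edges gives a bridgeless graph $\tGa_0$ with an involution, again denoted $\iota$. The map $H_1(\tGa,\ZZ)\to H_1(\tGa_0,\ZZ)$ is surjective, and elements of $\La$ vanish on the contracted edges. Hence $\La$, $P$ and the remaining vectors $u_e$ are unchanged, and $\Psi$ factors through the Abel--Prym map of $\tGa_0$.

\begin{remark}\label{rem:free}
Suppose that $\pi$ is free and $h\ge2$. A dilated point of $\tGa_0$ comes from an odd component of the image of the collapsible locus in $\Ga$, and such a component contains an odd simple cycle. If there were two, deleting an edge from one cycle would leave $\Ga$ connected and odd, so that edge would not be collapsible by Lemma~\ref{lem:multiplicity} below. Thus $\tGa_0$ has at most one dilated point, and a hyperelliptic involution fixes it. So $\pi$ is essentially hyperelliptic if and only if $\tGa_0$ is hyperelliptic. A hyperelliptic involution $j$ of $\tGa$ satisfies $u_{je}=-u_e$, and therefore descends to one of $\tGa_0$.
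\end{remark}

\subsection{Degree and harmonicity}
Let $1\le d\le h$. For a point $p$ interior to an edge $e$, write $u_p=u_e$. A divisor $D=p_1+\dots+p_d$ is \emph{nondegenerate} if its points are interior to edges and $u_{p_1},\dots,u_{p_d}$ are linearly independent. Let $V_D$ be their span. The \emph{multiplicity} of $D$ is
\[
m(D)=[\,N\cap V_D:\ZZ u_{p_1}+\dots+\ZZ u_{p_d}\,].
\]
A point $y\in X_d$ is \emph{general} if all divisors in its fibre are nondegenerate and have the same span. The other points lie in finitely many polytopes of dimension less than $d$. The fibre over a general point is finite, and we put
\[
\deg(y)=\sum_{\Psi^d(D)=y}m(D).
\]
Near each divisor in this fibre, $\Psi^d$ is a homeomorphism onto a neighbourhood of $y$ in the same affine $d$-plane. By compactness, the general points form an open subset of $X_d$ on which $\deg$ is locally constant. We may therefore discard lower-dimensional sets freely, and in particular the choice of model will not matter.

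\begin{definition}\label{def:harmonic}
The map $\Psi^d$ is \emph{harmonic of degree $n$ along its fibres} if $\deg(y)=n$ for all general $y$ and the following holds. Let $K$ be a connected component of the fibre over any $y_0\in X_d$, and let $U$ be an open neighbourhood of $K$ whose closure meets that fibre only in $K$. Then
\[
\sum_{D\in U,\ \Psi^d(D)=y}m(D)
\]
takes the same value for all general $y\in X_d$ sufficiently close to $y_0$.
\end{definition}

For $y$ close to $y_0$, this sum does not depend on the choice of $U$.

\section{Basic properties of the $d$-fold Abel--Prym map}

This section proves the following theorem through a series of lemmas.

\begin{theorem}\label{thm:basic}
Let $1\le d\le h$. Then $\deg(y)\le2^d$ for every general $y\in X_d$. Moreover, $X_d$ has pure dimension $d$ and is balanced for the weights $\deg(y)$.
\end{theorem}

We first compute the multiplicities. For free covers, the independence criterion and the case $d=h$ are in \cite{LZ}; see \cite{GZ} for related computations for dilated covers.

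\begin{lemma}\label{lem:multiplicity}
Let $F$ be a set of free edges of $\Ga$, and choose a lift $\tilde e$ of each $e\in F$. The span of the $u_{\tilde e}$ has dimension $|F|-t$, where $t$ is the number of even components of $\Ga\setminus F$. If $F$ is the set of edges containing the points of $\pi(D)$ for a nondegenerate divisor $D$, then all components of $\Ga\setminus F$ are odd, and $m(D)=2^{r-1}$, where $r$ is their number.
\end{lemma}
\begin{proof}
Consider the antisymmetric part of the chain complex over a connected subgraph of $\Ga$. Its Euler characteristic shows that the antisymmetric cycles have dimension equal to the number of free edges minus the number of free vertices, plus $1$ if the subgraph is even. Hence the antisymmetric cycles over $\Ga\setminus F$ have dimension $h-|F|+t$. They form the orthogonal complement of the $u_{\tilde e}$, which proves the first claim. It also gives $t=0$ for a nondegenerate divisor.

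By duality, $m(D)$ is the index of the image of $\La\to\ZZ^F$, $\la\mapsto(\la(\tilde e))_e$. Let $Q$ be the connected graph with $r$ vertices obtained by contracting the components of $\Ga\setminus F$. We claim that the image consists of the chains on $Q$ that are cycles modulo $2$. These form a subgroup of index $2^{r-1}$.

If $\la=(1-\iota)z$, then $\la(\tilde e)\equiv(\pi_*z)(e)\pmod 2$, which gives one inclusion. Conversely, if $x\in\ZZ^F$ is a cycle modulo $2$, then $\partial x=2\partial b$ on $Q$ for some $b\in\ZZ^F$. The chain $\sum_e\big((x_e-b_e)\tilde e-b_e\,\iota\tilde e\big)$ pushes forward to the cycle $x-2b$ of $Q$. The components of $\Ga\setminus F$ have connected preimages, so we can complete this chain inside them to a cycle $z$ on $\tGa$. Then $(1-\iota)z$ maps to $x$.
\end{proof}

\subsection{The bound on the degree}

\begin{lemma}\label{lem:bound}
Every general $y\in X_d$ satisfies $\deg(y)\le 2^d$.
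\end{lemma}
\begin{proof}
Let $\calF$ be the fibre over $y$, and let $\Phi$ be the set of edges of $\Ga$ that contain a point of $\pi(D)$ for some $D\in\calF$. Suppose that $\Ga\setminus\Phi$ has $k$ odd and $t$ even components. Contract each of them to a vertex, called odd or even accordingly, to obtain a graph $G$ with edge set $\Phi$. All divisors in $\calF$ have the same span, so Lemma~\ref{lem:multiplicity} gives $|\Phi|=d+t$. Hence
\begin{equation}\label{eq:genus}
\dim H_1(G,\FF_2)=d+1-k.
\end{equation}

\emph{Step 1: multiplicities count orientations.}
Let $D\in\calF$, and let $F\subseteq\Phi$ be the $d$ edges meeting $\pi(D)$. Then $G\setminus F$ has $t$ edges. None of its components is a tree with only even vertices, as that would give an even component of $\Ga\setminus F$. So each component has at least as many edges as even vertices, and equality must hold for all of them. Thus $G\setminus F$ consists of $k$ trees with one odd vertex each, and some number $s$ of components of genus one with only even vertices. By Lemma~\ref{lem:multiplicity}, $m(D)=2^{k+s-1}$.

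Call an orientation $O$ of $G$, subdivided at $\pi(D)$, \emph{adapted} to $D$ if
\begin{itemize}
\item both segments at each point of $\pi(D)$ are directed towards that point;
\item every even vertex has exactly one incoming edge, and every odd vertex has none.
\end{itemize}
Such an orientation is determined by a direction for each of the $s$ cycles, all other edges of $G\setminus F$ pointing away from the cycles and the odd vertices. Hence there are $2^s$ of them, and
\begin{equation}\label{eq:pairs}
\deg(y)=2^{k-1}\cdot\#\{(D,O): D\in\calF,\ O\text{ adapted to }D\}.
\end{equation}

\emph{Step 2: an invariant modulo $2$.}
Fix $D_0\in\calF$. For each $D\in\calF$ choose $c_D$ and $f_D$ as in Lemma~\ref{lem:equivalence}, with $\partial c_D=D-D_0$. Let $\bar c_D$ be the push-forward of $c_D$ to $G$, reduced modulo $2$. Fix a reference orientation of $G$, and let $b_O$ be the $\FF_2$-chain of segments on which $O$ differs from it. The boundary of $b_O$ is $\pi(D)$ plus a contribution from the vertices of $G$. That contribution depends only on the indegrees, so it is the same for all adapted pairs. Therefore the chains
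\[
\kappa(D,O)=b_O+\bar c_D
\]
all have the same boundary, and lie in one coset of $H_1(G,\FF_2)$. By \eqref{eq:genus} and \eqref{eq:pairs}, it suffices to prove that $\kappa$ is injective.

\emph{Step 3: injectivity.}
Suppose that $\kappa(D,O)=\kappa(E,O')$, and put $f=f_D-f_E$. Pull both orientations back to the edges over $\Phi$. On these edges, the slopes of $f$ agree modulo $2$ with the coefficients of $\bar c_D+\bar c_E=b_O+b_{O'}$. So the slope is even exactly where $O$ and $O'$ agree. Moreover,
\[
\partial(df)=D-\iota D-E+\iota E.
\]
If $f=0$, then $D-\iota D=E-\iota E$. Taking positive parts gives $D=E$, and also $O=O'$.

Suppose that $f\ne0$, and let $A$ be the set where $f$ attains its maximum. Since $f$ is antisymmetric, $A\cap\iota A=\emptyset$. A boundary point $x$ of $A$ has positive coefficient in $\partial(df)$. It therefore lies over $\pi(D)$ or $\pi(E)$, in the interior of an edge. If the coefficient is $1$, the incoming slopes at $x$ are $0$ and $1$. If it is $2$, then $x$ lies over both $\pi(D)$ and $\pi(E)$. The orientations then agree on both sides of $x$, so the slopes are $0$ and $2$. In either case $A$ contains a segment on exactly one side of $x$. There $O$ and $O'$ agree, and at least one of them points towards $x$. Thus $O$ points out of $A$ at every boundary point.

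Each component of $\pi^{-1}(\Ga\setminus\Phi)$ misses the boundary of $A$, so it is contained in $A$ or disjoint from it. Those contained in $A$ lie over even vertices of $G$, because $A\cap\iota A=\emptyset$. Contract all these components. Start just inside $A$ at a boundary point and walk against $O$. The walk cannot leave $A$. It meets only even vertices, so it continues uniquely and indefinitely. Its image in $G$ eventually runs around the cycle of a genus one component of $G\setminus F$. The corresponding component of $\Ga\setminus F$ is odd, so one turn around this cycle exchanges the two sheets. This contradicts $A\cap\iota A=\emptyset$.
\end{proof}

\subsection{The image}

\begin{lemma}
The set $X_d$ has pure dimension $d$.
\end{lemma}
\begin{proof}
Call a closed cell $e_1+\dots+e_d$ of $\Sym^d\tGa$ \emph{independent} if the $u_{e_i}$ are linearly independent. Let $X'_d$ be the union of the images of these cells. We prove $X_d=X'_d$ by induction, starting from $X_0=X'_0=\{0\}$.

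Fix $q\in\tGa$ and a subspace $W\subset V$ of dimension $d-1$. Let $R$ be the union of the images of the independent $(d-1)$-cells with span $W$. Since $X'_d$ is closed, it suffices to show that $y=z+\Psi(q)$ lies in $X'_d$ for a dense set of $z\in R$.

The $u_e$ span $V$. So there is a path $q(t)$, $0\le t\le T$, which starts at $q$, runs along edges with $u_e\in W$, and ends on a closed edge with $u_e\notin W$. The point $z(t)=y-\Psi(q(t))$ moves parallel to $W$. If $z(T)\in R$, which is automatic for $d=1$, we are done. Otherwise let $t<T$ be the last time at which $z(t)\in R$. Then $z(t)$ is the image of a boundary point of one of the cells. After excluding a set of $z$ of dimension at most $d-2$, we may assume that this point is interior to a facet of the cell, that $q(t)$ is interior to an edge, and that $u_{q(t)}$ is not parallel to the facet. Thus
\[
z(t)=\Psi^{d-1}(D'+v),\qquad W=V_{D'}\oplus\R u_{q(t)},
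\]
where $D'$ is nondegenerate of degree $d-2$, and $v$ is a vertex with an edge whose vector lies in $W\setminus V_{D'}$.

If all edges at $v$ had vectors in $W$, the vertex relation would provide vectors on both sides of $V_{D'}$. Then $R$ would contain a neighbourhood of $z(t)$ in the directions of $W$, contrary to the choice of $t$. So some edge at $v$ has $u_e\notin W$. Hence $D'+q(t)+v$ lies in an independent cell, and it maps to $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
Only balancing remains. The vertex relations show that $X_1$ is balanced, and hence so is $(X_1)^d\subseteq P^d$. The push-forward of a balanced complex by an integral affine map, with weights multiplied by lattice indices and summed over fibres, is balanced \cite[Section~7]{AR}. This statement is local, so it applies to the addition map $(X_1)^d\to P$. The resulting weight at a sufficiently general $y$ is the sum of $m(p_1+\dots+p_d)$ over all ordered tuples with $\sum\Psi(p_i)=y$. This equals $d!\deg(y)$.
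\end{proof}

\section{Hyperellipticity and the degree}

Let $\mu_d$ be the minimum of $\deg(y)$ over the general points of $X_d$. By Lemma~\ref{lem:bound}, we have $\mu_d=2^d$ exactly when the degree is $2^d$ over every general point.

\begin{theorem}\label{thm:main}
For $1\le d\le h-1$, the following are equivalent:
\begin{enumerate}
\item $\pi$ is essentially hyperelliptic;
\item $\Psi^d$ is harmonic of degree $2^d$ along its fibres;
\item $\mu_d>2^{d-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We combine the results proved below. Proposition~\ref{prop:harmonic} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. Assume (3). Repeated use of Lemma~\ref{lem:up} gives $\mu_{h-1}>2^{h-2}$. Then $\mu_{h-1}=2^{h-1}$ by Proposition~\ref{prop:gap}, and $\mu_1=2$ by Lemma~\ref{lem:down}. Proposition~\ref{prop:one} now gives (1).
\end{proof}

For the rest of the section we assume that $h\ge2$.

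\subsection{Comparing different values of $d$}
Let $2\le d\le h$. Call $y\in X_d$ \emph{generic} if every nonzero effective subdivisor of every divisor in its fibre has general image. This again excludes only a set of dimension less than $d$.

Fix a generic $y$ with fibre $\calF$ and common span $W$, and let $S$ be the set of points occurring in divisors of $\calF$. For $x\in S$, the divisors of $\calF$ containing $x$ are the $x+D'$ with $D'$ in the fibre over the general point $y-\Psi(x)\in X_{d-1}$. These $D'$ have a common span $W_x$, a hyperplane in $W$. Let $\varphi_x\colon N\cap W\to\ZZ$ be the surjection with kernel $N\cap W_x$ for which $a_x=\varphi_x(u_x)$ is positive. Then $m(x+D')=a_xm(D')$, so
\begin{equation}\label{eq:weight}
\wt(x):=\sum_{D\in\calF,\ x\in D}m(D)=a_x\deg(y-\Psi(x)).
\end{equation}
Two distinct points $x,x'\in S$ are \emph{compatible} if some divisor of $\calF$ contains both. In that case $\varphi_x(u_{x'})=\varphi_{x'}(u_x)=0$. The vectors of pairwise compatible points are therefore independent, and
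\begin{equation}\label{eq:compatible}
\text{a set of pairwise compatible points has at most $d$ elements.}
\end{equation}

\begin{lemma}\label{lem:up}
If $1\le d<h$ and $\mu_d>2^{d-1}$, then $\mu_{d+1}\ge2\mu_d$.
\end{lemma}
\begin{proof}
Let $y\in X_{d+1}$ be generic. If its fibre has more than one element, then $|S|>d+1$. By \eqref{eq:compatible} there are incompatible points $x,x'$, and $\deg(y)\ge\wt(x)+\wt(x')\ge2\mu_d$.

Suppose that the fibre is a single divisor $D$. Then $m(D-x)=\deg(y-\Psi(x))>2^{d-1}$ for each $x\in D$. By Lemma~\ref{lem:multiplicity}, deleting any $d$ of the $d+1$ edges meeting $\pi(D)$ cuts $\Ga$ into $d+1$ components. So all these edges are bridges, and $\deg(y)=m(D)=2^{d+1}\ge2\mu_d$.
\end{proof}

\begin{lemma}\label{lem:down}
If $\mu_{h-1}=2^{h-1}$, then $\mu_1=2$.
\end{lemma}
\begin{proof}
We may assume that $h\ge3$. Let $y\in X_h$ be generic. By Lemmas~\ref{lem:bound} and~\ref{lem:up}, $\deg(y)=2^h$. By \eqref{eq:weight}, $\wt(x)=2^{h-1}a_x$, so $a_x\in\{1,2\}$. Write $S=S_1\sqcup S_2$ accordingly. Every divisor of $\calF$ contains all of $S_2$, and hence exactly $t=h-|S_2|$ points of $S_1$. Summing $\wt(x)$ over $S_1$ gives $|S_1|=2t$.

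Let $x,x'\in S_1$, and suppose that $x+x'+D''\in\calF$. The map $(\varphi_x,\varphi_{x'})\colon N\to\ZZ^2$ has kernel $N\cap V_{D''}$ and takes $u_x,u_{x'}$ to the standard basis. Thus $m(x+x'+D'')=m(D'')$. By Lemma~\ref{lem:bound} in degree $h-2$, the divisors of $\calF$ containing both $x$ and $x'$ have total multiplicity $\wt(x,x')\le2^{h-2}$. On the other hand,
\[
\sum_{x'\in S_1\setminus\{x\}}\wt(x,x')=(t-1)\wt(x)=(2t-2)\,2^{h-2}.
\]
The sum has $2t-1$ terms, so at most one of them vanishes. The incompatible pairs are therefore disjoint. If there are $b$ of them, deleting one point from each leaves $h+t-b$ pairwise compatible points of $S$. By \eqref{eq:compatible} we get $b\ge t$, so the incompatible pairs partition $S_1$.

Every $D\in\calF$ thus consists of $S_2$ and one point from each pair, and $|\calF|\le2^t$. The injection $(\varphi_x)_{x\in D}\colon N\to\ZZ^h$ takes $u_x$ to $a_x$ times a standard basis vector. Hence $m(D)\le2^{|S_2|}$, with equality only if this injection is an isomorphism. Since $\deg(y)=2^t\cdot2^{|S_2|}$, all these inequalities are equalities. It follows that $u_x\in2N$ for $x\in S_2$. It also follows that all $2^t$ choices lie in $\calF$, so that $\Psi(x)=\Psi(x')$ for each incompatible pair. Thus $\deg(\Psi(x))=2$ for every $x\in S$.

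Any nondegenerate point of $\tGa$ extends to a nondegenerate divisor of degree $h$, whose image is generic after a small perturbation. So the degree is $2$ on a dense subset of $X_1$, and $\mu_1=2$.
\end{proof}

\subsection{The image in codimension one}

\begin{proposition}\label{prop:gap}
If $\mu_{h-1}>2^{h-2}$, then $\mu_{h-1}=2^{h-1}$.
\end{proposition}
\begin{proof}
Put $n=2^{h-1}$. Decompose $X=X_{h-1}$ into polytopes so that the interior of every facet $\tau$ consists of general points, and let $w_\tau$ be their degree. Then $n/2<w_\tau\le n$. Let $\pm\la_\tau\in\La$ be the primitive normal vector of $\tau$. A system of weights $\omega_\tau$ is balanced if and only if $\sum\omega_\tau\la_\tau=0$ around each cell of dimension $h-2$, where the normals point in a common direction of rotation.

For any real weights $\omega$, consider the self-adjoint operator
\[
A_\omega=\frac1{\vol P}\sum_\tau\omega_\tau\frac{\vol\tau}{|\la_\tau|}\,\la_\tau\otimes\la_\tau,
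\]
where lengths and volumes are Euclidean. It is positive semidefinite if $\omega\ge0$.

\emph{Step 1: if $\omega$ is integral and balanced, then $A_\omega\La\subseteq\La$.}
Let $0\ne\la\in\La$. For almost all $z\in P$, the loop $z+t\la$, $0\le t\le1$, meets $X$ transversally in the interiors of facets. Form the sum of $\omega_\tau\la_\tau$ over the crossings, each normal pointing in the direction of travel. By balancing, such a sum is invariant under homotopy of the loop, so it does not depend on $z$. The average over $z$ of the number of crossings with $\tau$ is $\vol(\tau)|\ip{\la_\tau}{\la}|/(|\la_\tau|\vol P)$. Averaging therefore gives, for almost every $z$,
\begin{equation}\label{eq:crossings}
A_\omega\la=\sum_{\text{crossings}}\omega_\tau\la_\tau\in\La,\qquad
\ip{A_\omega\la}{\la}=\sum_{\text{crossings}}\omega_\tau|\ip{\la_\tau}{\la}|.
\end{equation}

\emph{Step 2: $A_w=n\Id$.}
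For a set $I=\{e_1,\dots,e_{h-1}\}$ of edges of $\tGa$, put $\ell_I=\prod\ell(e_i)$. Define $\nu_I\in V$ by $\ip{\nu_I}{v}=\det(u_{e_1},\dots,u_{e_{h-1}},v)$ in an orthonormal basis. If $\nu_I\ne0$, the corresponding cell has a multiplicity $m_I$ and a primitive normal $\la_I$, and sweeps out volume $\ell_I|\nu_I|$. The covolume of $N$ is $1/\vol P$, so $\nu_I=\pm m_I\la_I/\vol P$. The cell thus contributes $\ell_I\,\nu_I\otimes\nu_I$ to $A_w$. By the Cauchy--Binet formula, $\sum_I\ell_I\,\nu_I\otimes\nu_I$ is the adjugate of $\sum_e\ell(e)u_e\otimes u_e$. By \eqref{eq:class}, this is $2^{h-1}\Id$.

\emph{Step 3: the constant weight $1$ is balanced.}
Let $\la_i$ and $w_i$ be the oriented normals and the weights around a cell $\rho$ of dimension $h-2$. Suppose that $\la=\sum\la_i$ is nonzero. It is orthogonal to $\rho$. Take two loops in direction $\la$ that pass close to an interior point of $\rho$, one on each side. Every facet at $\rho$ with $\ip{\la_i}{\la}\ne0$ is crossed by one of them. By \eqref{eq:crossings} and Step~2,
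\[
\sum_iw_i|\ip{\la_i}{\la}|\le2n|\la|^2.
\]
The finitely many numbers $1/w_i$ lie in $[1/n,2/n)$, so there is an $s$ with $|1/w_i-s|<1/(2n)$ for all $i$. Using $\sum w_i\la_i=0$, we reach the contradiction
\[
|\la|^2=\sum_i\Big(\frac1{w_i}-s\Big)w_i\ip{\la_i}{\la}<\frac1{2n}\sum_iw_i|\ip{\la_i}{\la}|\le|\la|^2.
\]

\emph{Step 4: conclusion.}
By the first three steps, $B=A_{1-w/n}=A_1-\Id$ preserves $\La$. There is a $\theta<1$ with $0\le1-w_\tau/n\le\theta w_\tau/n$ for all $\tau$, and hence $0\le B\le\theta\Id$. The powers of $B$ are integer matrices tending to zero, so $B$ is nilpotent. Being self-adjoint, it vanishes. Taking its trace gives $w_\tau=n$ for every $\tau$.
\end{proof}

\subsection{The Abel--Prym graph}
We now treat $d=1$. Give the Abel--Prym graph $Y=X_1$ the metric in which primitive vectors of $N$ have length one. For free covers with hyperelliptic source, the isomorphism $P\cong\Jac(Y)$ is proved in \cite{CL}. Here we obtain it from the degree alone, in the spirit of Matsusaka's criterion. The lattice argument used is the one showing that a $2$-connected graph has an indecomposable lattice of flows; see \cite{BHN}.

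\begin{proposition}\label{prop:one}
Suppose that $\mu_1=2$. Then $P\cong\Jac(Y)$, and $Y\hookrightarrow P$ is an Abel--Jacobi map. Furthermore, $\Psi\colon\tGa_0\to Y$ is a finite harmonic morphism of degree $2$, and $\pi$ is essentially hyperelliptic.
\end{proposition}
\begin{proof}
We may assume that $\tGa=\tGa_0$, and that $\Psi$ maps each edge homeomorphically onto an edge of $Y$. Every edge $\ep$ of $Y$ is covered by two edges of multiplicity $1$ or by one edge of multiplicity $2$. Let $v_\ep\in N$ be its primitive direction. These vectors sum to zero around each vertex of $Y$, and \eqref{eq:class} becomes $\sum_\ep\ell(\ep)v_\ep\otimes v_\ep=\Id$.

\emph{Step 1: the Jacobian of $Y$.}
Define $\alpha\colon\La\to H_1(Y,\ZZ)$ and $\beta\colon H_1(Y,\ZZ)\to\La$ by
\[
\alpha(\la)=\sum_\ep\ip{v_\ep}{\la}\,\ep,\qquad\beta(z)=\sum_\ep\ell(\ep)z(\ep)v_\ep.
\]
Here $\beta$ is the map on homology induced by $Y\subset P$. The two maps are adjoint for the pairing $\sum\ell(\ep)z(\ep)z'(\ep)$ on $Y$, and $\beta\alpha=\Id$. So $\alpha$ is isometric, and $H_1(Y,\ZZ)=\alpha(\La)\oplus\ker\beta$ orthogonally.

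Every simple cycle lies in one of the summands. Indeed, write it as $a+b$ accordingly. The integers $a(\ep),b(\ep)$ have sum $0$ or $\pm1$, so $a(\ep)b(\ep)\le0$. Orthogonality forces $a$ and $b$ to have disjoint supports. Both supports then lie in the simple cycle, so one is empty.

Suppose that $\ker\beta\ne0$. It then contains a simple cycle $z$. Take an edge $\ep$ of $z$. Since $v_\ep\ne0$ and $\alpha(\La)$ is generated by simple cycles, some simple cycle $z'\in\alpha(\La)$ contains $\ep$. Each arc of $z'$ outside $z$ has distinct endpoints on $z$. Closing it with an arc of $z$ gives a simple cycle that is not orthogonal to $z$, and so lies in $\ker\beta$. But $z'$ is a sum of these cycles and a multiple of $z$, a contradiction. Hence $\alpha$ is an isometric isomorphism. Since $\ip{v_\ep}{\la}=\alpha(\la)(\ep)$, it identifies the inclusion of $Y$ with an Abel--Jacobi map.

The function $\Psi+\Psi\circ\iota$ has a constant value $y_1$. Thus $j_Y(y)=y_1-y$ is an involution of $Y$ with $\Psi\iota=j_Y\Psi$. It acts on $H_1(Y,\ZZ)\cong\La$ by $-1$. Note also that $Y$ has no bridges, because every $v_\ep$ is nonzero.

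\emph{Step 2: a fibre of $\Psi$ contains at most one dilated point.}
Suppose that it contains two, $p$ and $q$, and apply Lemma~\ref{lem:equivalence}. Then $\partial(df)=0$, so $f$ is constant and $c$ is symmetric. There are no dilated edges, so $\iota$ pairs up the edges at $p$. The coefficient of $p$ in $\partial c=p-q$ is therefore even, which is absurd.

\emph{Step 3: harmonicity.}
Let $y$ be a vertex of $Y$ and $p\in\Psi^{-1}(y)$. For an edge $\ep$ leaving $y$, let $n_\ep(p)$ be the total multiplicity of the edges at $p$ that map to $\ep$. The vertex relation gives $\sum_\ep n_\ep(p)v_\ep=0$. By Step~1, this says that $\sum_\ep n_\ep(p)z(\ep)=0$ for every cycle $z$ of $Y$. Two edges leading into the same component $B$ of $Y\setminus\{y\}$ lie on a simple cycle. So the degree $2$ divisor $\Delta_B=\sum_pn_\ep(p)\,p$ depends only on $B$. We must show that it is also independent of $B$.

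We may assume that $y$ is a cut point. The closure of each $B$ contains a simple cycle through $y$, and $j_Y$ preserves all simple cycles. Hence $j_Y$ fixes $y$ and preserves each $B$, and $\Delta_B$ is $\iota$-invariant. By Step~2, it has the form $p+\iota p$. Any two of these divisors are therefore equal or disjoint. Now $\tGa$ is the union of the closures of the sets $\Psi^{-1}(B)$, and two closures meet only in the common support of their divisors. As $\tGa$ is connected, all the $\Delta_B$ coincide.

\emph{Step 4: the hyperelliptic involution.}
By Step~3, exchanging the points in the fibres of $\Psi$ defines an isometry $\sigma$ with $\sigma^2=1$ and quotient $Y$. It commutes with $\iota$. The $\sigma$-invariant part of $H_1(\tGa,\R)$ is isomorphic to $H_1(Y,\R)$. It has dimension $h$ and $\iota$ acts on it by $-1$, so it equals $V$. Hence $\sigma$ acts by $-1$ on the symmetric cycles, and $j=\iota\sigma$ acts by $-1$ on all of $H_1(\tGa,\R)$. Thus $j$ is a hyperelliptic involution. Finally, $\sigma$ permutes the dilated points within their fibres. By Step~2 it fixes them, and so does $j$.
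\end{proof}

\begin{proposition}\label{prop:harmonic}
If $\pi$ is essentially hyperelliptic, then $\Psi^d$ is harmonic of degree $2^d$ along its fibres for all $1\le d\le h$.
\end{proposition}
\begin{proof}
The map $\Sym^d\tGa\to\Sym^d\tGa_0$ is a closed surjection with connected fibres, and it identifies the nondegenerate divisors and their multiplicities. We may therefore assume that $\tGa=\tGa_0$.

Let $j$ be the hyperelliptic involution and $\sigma=\iota j$. Since $\sigma$ acts trivially on $V$, we have $u_{\sigma e}=u_e$, and $\Psi\circ\sigma-\Psi$ is constant. The involution induced by $\iota$ on the tree $\tGa/j$ has a fixed point, so some $p$ satisfies $\iota p=jp$ or $\iota p=p$. In the second case $jp=p$ by hypothesis. Either way $\sigma p=p$, and hence $\Psi\circ\sigma=\Psi$. If $\sigma$ fixes an edge $e$ pointwise, then every cycle $z$ satisfies
\[
((1-\iota)z)(e)=z(e)-z(je)=2z(e),
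\]
so $u_e\in2N$. Thus all but finitely many points either have multiplicity $2$ or share their image with another point. It follows that $\mu_1=2$, and Proposition~\ref{prop:one} applies. We use the models chosen in its proof.

For $B=b_1+\dots+b_d\in\Sym^dY$, let $T(B)$ be the multiset of $2^d$ divisors obtained by choosing one point from each of the degree $2$ divisors $\Psi^*b_i$. It varies continuously with $B$, because $\Psi\colon\tGa\to Y$ is finite and harmonic. Suppose that the $b_i$ sum to a general point $y\in X_d$, and that $s$ of them have a single preimage. Then $T(B)$ consists of $2^{d-s}$ distinct divisors over $y$. Each is repeated $2^s$ times and satisfies $m(D)\ge2^s$. By Lemma~\ref{lem:bound}, $T(B)$ is the entire fibre over $y$, counted with multiplicity. In particular, $\deg(y)=2^d$.

Now let $y_0$, $K$ and $U$ be as in Definition~\ref{def:harmonic}. The set $L$ of $B\in\Sym^dY$ with sum $y_0$ is a complete linear system on $Y$, and so is connected. For $B\in L$, no member of $T(B)$ lies on the boundary of $U$. The number of members of $T(B)$ in $U$ is therefore constant on a neighbourhood of $L$. By compactness, this neighbourhood contains every $B$ whose sum is close enough to $y_0$.
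\end{proof}

\subsection{Examples}
All covers in the following examples are free. The first shows that the threshold in Theorem~\ref{thm:main} cannot be lowered.

\begin{example}\label{ex:sharp}
Let $o$ be an interior point, other than the midpoint, of an edge of a theta graph. Form $\Ga$, of genus $g\ge3$, by attaching $g-2$ loops at $o$. Take the cover for which one loop is odd, while the other loops and the theta graph are even. In $\tGa_0$ the two copies of the theta graph meet only over $o$. A hyperelliptic involution would preserve both copies and fix that point, whereas the hyperelliptic involution of the theta graph moves $o$. So the cover is not essentially hyperelliptic.

The Prym variety is the product of the one obtained for $g=3$ with $g-3$ circles, and both lifts of each even loop map isometrically onto their circle. A general point of $X_d$ comes from $a\le2$ points over the theta graph and $d-a$ points over distinct even loops. Its degree is $2^{d-a}$ times the corresponding degree for $g=3$. The latter is $1$ for $a=0$, at least $1$ for $a=1$, and $4$ for $a=2$ by \cite{LZ}. Hence $\mu_d\ge2^{d-1}$, and Theorem~\ref{thm:main} gives $\mu_d=2^{d-1}$ for all $1\le d\le g-2$.
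\end{example}

The second explains why local degrees are attached to components of fibres.

\begin{example}\label{ex:pointwise}
Let $\Ga$ be a chain of circles $L_0,\dots,L_3$, in which consecutive circles share a point and the two attaching points on each of $L_1,L_2$ are antipodal. Let only $L_0$ be odd. Then $\tGa$ is a hyperelliptic, $2$-edge-connected chain of seven circles. We have $Y=L_1\cup L_2\cup L_3$ and $P=L_1\times L_2\times L_3$. Put $a=L_1\cap L_2$ and $b=L_2\cap L_3$, and let $D$ be a lift of $a+x$ for a general $x\in L_2$. Near $D$, the map $\Psi^2$ covers facets along which the first two coordinates vary, and its third coordinate is constant. However, $a+x$ is equivalent on $Y$ to $b+x'$ for some $x'\in L_2$. So $\Psi^2(D)$ also lies on facets along which the third coordinate varies, and $\Psi^2$ has no well-defined local degree at the point $D$.
\end{example}

The third shows that the degree need not be a power of $2$.

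\begin{example}\label{ex:three}
Let $G$ consist of four parallel edges $e_1,\dots,e_4$ of length $1$, each parametrised by $[-\frac12,\frac12]$ in the same direction. Take $G$ to be even, and attach an odd loop at $o=e_1(a)$, where $0<a<\frac14$. Then $P=\Jac(G)$, and on the two copies of $G$ the map $\Psi$ is plus or minus the Abel--Jacobi map based at $o$. Let $u_i$ be the velocity of the latter along $e_i$. The only relation is $\sum u_i=0$. The four cells over $e_1+e_2$ map onto the translates of the square
\[
\tfrac12(u_1-u_2)+[-\tfrac12,\tfrac12]u_1+[-\tfrac12,\tfrac12]u_2
\]
by $-2au_1$, $0$, $0$ and $2au_1$, each with multiplicity $1$. No other cell is parallel to this plane. The periods in the plane are the $iu_1+ku_2$ with $i,k\in\ZZ$ and $4\mid i+k$, so they create no further two-dimensional overlaps. Moving in the direction $u_1$, the degree of $\Psi^2$ takes the values $1,3,4,3,1$.
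\end{example}

\section{The algebraic Abel--Prym map}

Let $\tC\to C$ be a connected \'etale double cover of a smooth projective curve of genus $g\ge3$ over an algebraically closed field of characteristic zero. By the Lefschetz principle, we may work over $\mathbb C$. Let $\eta$ be the associated $2$-torsion line bundle, put $h=g-1$, and let $\delta_d$ be the map $D\mapsto[D-\iota D]$ on $\Sym^d\tC$.

We use the following facts from \cite[Section~12.5]{BL}. If $\tC$ is hyperelliptic, then $\delta_1$ is a double cover of a smooth curve whose Jacobian is the Prym variety, followed by an Abel--Jacobi map. Otherwise $\delta_1$ is an embedding, $|K_C\otimes\eta|$ has no base points, and the Gauss map of the image is the composite $\tC\to C\to\PP^{h-1}$ given by this linear system.

\begin{theorem}\label{thm:algebraic}
Let $1\le d\le g-2$. If $\tC$ is hyperelliptic, then $\delta_d$ has degree $2^d$ onto its image. Otherwise, the degree is $2^{d-1}$ if the cover is bielliptic, and $1$ if it is not.
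\end{theorem}
\begin{proof}
The hyperelliptic case and the case $d=1$ follow from the facts above. So assume that $\tC$ is not hyperelliptic and that $2\le d\le h-1$. Let $X\cong\tC$ be the Abel--Prym curve and $\gamma\colon X\to Z\subset\PP^{h-1}$ its Gauss map. Write $k=\deg Z$ and $n=\deg(C\to Z)$. Then $nk=2h$ and $k\ge h-1$. Hence $n\le2$, or else $n=h=3$ and $Z$ is a conic.

\emph{Step 1: $n=2$ if and only if the cover is bielliptic.}
If $n=2$, let $b\colon C\to E$ be the map to the normalisation of $Z$. The hyperplane bundle $M$ on $E$ has degree $h$, and $h^0(M)=h\ge3$. By Clifford's theorem and Riemann--Roch, $E$ has genus one. For any double cover $b$ of a genus one curve, we have $b_*\mathcal O_C=\mathcal O_E\oplus L^{-1}$ and $K_C=b^*L$, with $\deg L=h$. So $\eta=b^*(M\otimes L^{-1})$. Since $b$ is ramified, $b^*$ is injective, and $M\otimes L^{-1}$ is $2$-torsion. Conversely, if $\eta=b^*\eta_E$, then $H^0(K_C\otimes\eta)=H^0(L\otimes\eta_E)$. The bundle $L\otimes\eta_E$ is very ample, so $n=2$.

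\emph{Step 2: translations.}
Let $G$ be the finite group of translations preserving $X$. Together with $\iota$, which acts as a reflection, it generates a group of order $2|G|$ that acts faithfully on $X$ and preserves $\gamma$. So $|G|$ divides $n$. If $|G|=3$, this group is $S_3$, and it acts freely because its involutions are conjugate to $\iota$. Then $X$ would be an \'etale cover of a conic, which is impossible. Thus $G$ is trivial unless $n=2$.

If $n=2$, then $\tC\to E$ is Galois with group $(\ZZ/2\ZZ)^2$. This group acts trivially on $Z$, and hence by scalars $\pm1$ on the antisymmetric differentials. A nontrivial element acting by $+1$ is a translation of $X$. So $|G|=2$, and the four local inverses of $\gamma$ have the form $z\mapsto\pm x(z)+\text{constant}$, where $x(z)$ is any one of them.

It remains to prove that $\deg\delta_d=|G|^{d-1}$.

\emph{Step 3: divisors in a general fibre have the same Gauss image.}
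Suppose that $\sum x_i=\sum y_i$ in the Prym variety, where $x_1,\dots,x_d\in X$ are general and $y_i\in X$. Since $Z$ is nondegenerate, $\delta_d$ is \'etale over a general point of its image. So the $y_i$ are locally holomorphic functions of the $x_i$. Comparing tangent spaces, the $\gamma(x_i)$ and the $\gamma(y_i)$ span the same $(d-1)$-plane $H$. We claim that these two sets of points coincide.

By \cite[Chapter~III, \S1]{ACGH}, any $h-1$ points of a general hyperplane section of $Z$ are independent, and the monodromy group of the section is the full symmetric group. The first fact proves the claim for $d\le h-2$. So let $d=h-1$, and write $H\cap Z=\{z_1,\dots,z_k\}$. Suppose that the two sets are indexed by $I\ne J$. The relation takes the form
\[
\sum_{a=1}^kR_a(z_a)=0,
\]
identically as $H$ varies in an open set. Here $R_a$ is a local inverse of $\gamma$ for $a\in I\setminus J$, minus a local inverse for $a\in J\setminus I$, a difference of two local inverses for $a\in I\cap J$, and zero otherwise.

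Fix $a\ne b$. By the monodromy statement, we can continue this identity analytically to the vicinity of a general tangent hyperplane, at which exactly $z_a$ and $z_b$ come together. The continued functions keep the forms just described, and $R_a,R_b$ extend to a disc around the point of tangency. A small loop around the locus of tangent hyperplanes exchanges $z_a$ and $z_b$ and fixes the other terms. Hence
\[
R_a(z_a)+R_b(z_b)=R_a(z_b)+R_b(z_a).
\]
Since $h-1\ge2$, the points $z_a$ and $z_b$ vary independently. So $R_a-R_b$ is constant.

Take $a\in I\setminus J$. As $R_a$ is not constant, there is no $b\notin I\cup J$. Therefore $h\le k\le2h-2$, which forces $n=2$ and $k=h$. Then $|I\cap J|=h-2\ge1$, and we may take $b\in I\cap J$. By Step~2, the derivative of $R_a-R_b$ is an odd multiple of $x'(z)\ne0$. This contradiction proves the claim.

\emph{Step 4: counting.}
After reordering, $\gamma(y_i)=\gamma(x_i)$, so $y_i$ is locally a function of $x_i$ alone. The identity $\sum(y_i-x_i)=0$ then makes each $t_i=y_i-x_i$ constant, and so $t_i\in G$. Conversely, the $|G|^{d-1}$ tuples in $G^d$ with sum zero give distinct divisors in the fibre.
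\end{proof}

\begin{corollary}\label{cor:conjecture}
Let $\Ga$ be a star with $g\ge3$ edges and a loop at the end of each. Let $\pi$ be the free double cover for which every loop is odd, and let $1\le d\le g-2$. Then $\Psi^d$ is harmonic of degree $2^d$ along its fibres. However, $\deg\delta_d\le2^{d-1}$ for every \'etale double cover of a curve of genus $g$ that tropicalises to $\pi$, over a complete algebraically closed non-Archimedean field of residue characteristic zero.
\end{corollary}
\begin{proof}
Consider the involution of $\tGa$ that exchanges the two lifts of the star and reflects the circle over each loop, exchanging its two attaching points. Its quotient is a tree, so the first claim follows from Remark~\ref{rem:free} and Theorem~\ref{thm:main}.

In residue characteristic zero, at most two bridges meet at a genus zero vertex of the minimal skeleton of a hyperelliptic curve \cite[Section~4]{ABBR}. So a curve $C$ of genus $g$ with skeleton $\Ga$ is not hyperelliptic, and neither is any curve covering it. Now apply Theorem~\ref{thm:algebraic}.
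\end{proof}

Lifts as in the corollary exist whenever the edge lengths lie in the value group: take a Mumford curve with skeleton $\Ga$, and the topological double cover of its analytification defined by $\pi$. Thus the equality of degrees in \cite[Conjecture~1.1]{LZ} fails for all $g\ge3$ and $1\le d\le g-2$, while the bound it predicts holds by Theorem~\ref{thm:basic}.

\end{document}
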